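\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\let\ptl=\partial
\let\Sg=\Sigma
\let\eps=\varepsilon
\let\Om=\Omega
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Isoperimetric and stationary regions inside cones]{Sharp existence criteria for isoperimetric regions and characterization of stationary regions inside Euclidean cones}
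\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Euclidean cone contains isoperimetric regions as soon as its boundary has nonnegative mean curvature at one point which is not flat. This is the best possible condition on the second fundamental form at a point. In fact, near any point of negative mean curvature a cone agrees with one having no isoperimetric regions. We also show that the converse of the nonexistence theorem of Ritor\'e and Rosales fails for cones with no flat points.

We then determine all the critical points of perimeter under a volume constraint in an arbitrary convex cone: they are the finite disjoint unions of spherical sectors of equal radii. Neither stability nor any regularity of the set or of the cone is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\rr^{n+1}$ be an open cone, and let $\pp(\Om)$ be the perimeter of a set $\Om\subset M$ relative to $M$, so that the part of $\ptl\Om$ lying on $\ptl M$ is not counted. An \emph{isoperimetric region} is a minimizer of $\pp$ among the sets with the same volume. We consider two questions: which cones contain such regions, and what the critical points of this problem are when the cone is convex.

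Both questions go back to M.~Ritor\'e and C.~Rosales \cite{rr}. Their main theorem says that a smooth cone without isoperimetric regions has the isoperimetric profile of a half-space. They deduced existence when the cone fills at most half of the sphere, and when it has a local supporting hyperplane at a boundary point other than the vertex. Combined with the expansion of the profile for small volumes by M.~M.~Fall \cite{fall}, their theorem also gives existence when $\ptl M$ has a point of positive mean curvature. In the opposite direction, the exterior of a convex cone with no flat piece has no isoperimetric regions, by the inequality of J.~Choe, M.~Ghomi and M.~Ritor\'e \cite{cgr} and its equality case, due in general to N.~Fusco and M.~Morini \cite{fm}. Minimizers in nonconvex cones are studied in \cite{bf} and \cite{ipw}.

In a convex cone the balls about the vertex minimize, as proved by P.-L.~Lions and F.~Pacella \cite{lp}; see also \cite{fi}. The second theorem of \cite{rr} classifies, in a smooth convex cone, the bounded \emph{stable} regions whose singular set is $\hh^{n-2}$-null or discrete. For smooth embedded hypersurfaces, stability was removed by J.~Choe and S.-H.~Park \cite{cp} and by F.~Pacella and G.~Tralli \cite{pt}. X.~Jia, G.~Wang, C.~Xia and X.~Zhang \cite{jwxz} treated $C^2$ hypersurfaces which avoid the singular set of the cone or, in cones of polytope type, meet it only along edges of codimension two. For general sets of finite perimeter, the critical points were found by M.~G.~Delgadino and F.~Maggi \cite{dm} in $\rr^{n+1}$. To our knowledge, the only other cone covered so far is the half-space, by reflection; see \cite{xz}.

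Section~\ref{sec:limits} contains two elementary lemmas on sequences of minimizers. In Section~\ref{sec:existence} we strengthen the main theorem of \cite{rr}. Theorem~\ref{th:existence} shows that, in a smooth cone without isoperimetric regions, the boundary has negative mean curvature at every point which is not flat, and that these points are dense. The new case is that of vanishing mean curvature, where we gain at second order by deforming a small half-ball. In particular, there is existence on both sides of any regular minimal hypercone. Theorem~\ref{th:nonexistence} is a local converse: near a point of negative mean curvature, any cone coincides with one having no isoperimetric regions. Its proof rests on an identity of Pohozaev type. Together the two results identify exactly the second fundamental forms which force existence (Corollary~\ref{cor:forms}). One may also ask if the theorem of \cite{rr} becomes an equivalence once flat pieces are excluded. Theorem~\ref{th:converse} shows that it does not.

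In Section~\ref{sec:stationary} we prove that the stationary sets of finite perimeter in \emph{any} convex cone are the finite disjoint unions of spherical sectors of equal radii (Theorem~\ref{th:stationary}). This removes from the second theorem of \cite{rr} the stability, the boundedness, the hypothesis on the singular set and the smoothness of the cone. As in \cite{dm}, the aim is to run the argument of S.~Montiel and A.~Ros \cite{mr} in the presence of singularities. We do it through a Lusin property of the nearest point projection, an idea due to M.~Santilli \cite{santilli}, see also \cite{dks}. Our contribution is to establish this property up to the boundary of the cone, where no regularity theory is available.

\subsection*{Notation and preliminaries}
A \emph{smooth cone} is the open cone $M$ over a connected open set $C\subset\sph^n$ with nonempty smooth boundary. We denote by $\II$ the second fundamental form of $\ptl M-\{0\}$ for the inner normal, and we call $h=\tr\II$ the mean curvature. At a point of $\ptl C$, the form $\II$ is that of $\ptl C\subset\sph^n$, extended by zero in the radial direction. A point is \emph{flat} if $\II=0$ there. A \emph{convex cone} is any nonempty open convex set invariant under dilations.

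Sets of finite perimeter are assumed to have finite positive volume, and are identified when they differ by a null set; we refer to \cite{afp}. For such a set $\Om\subset M$ we write $\Sg=\ptl^*\Om\cap M$ for its reduced boundary in $M$, and $N$ for the inner normal. Thus $\pp(\Om)=\hh^n(\Sg)$. Integrals over $\Sg$ are taken with respect to $\hh^n$. Points are written $x=(x',x_{n+1})$, and $c$ denotes a positive constant which may change from line to line.

Put $\alpha=n/(n+1)$. By scaling, the isoperimetric profile of $M$ is $\gamma(M)\,V^\alpha$, where
\[
\gamma(M)=\inf_{\Om\subset M}\frac{\pp(\Om)}{\vol(\Om)^\alpha}.
\]
Let $\gamma_n$ be this constant for a half-space, where it is attained exactly by half-balls. It is smaller than $\gamma(\rr^{n+1})$. We shall use the following two results.

\begin{theorem}[{\cite[Section~3]{rr}}]\label{th:rr}
For a smooth cone, $\gamma(M)\le\gamma_n$. Isoperimetric regions of every volume exist if $\gamma(M)<\gamma_n$, and also if $\hh^n(C)\le\hh^n(\sph^n)/2$.
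\end{theorem}

\begin{theorem}[{\cite{cgr}, \cite[Theorem~1.2]{fm}}]\label{th:cgr}
Let $K$ be a closed convex set with interior points. The perimeter of a set $\Om$ in $\rr^{n+1}-K$ is at least $\gamma_n\vol(\Om)^\alpha$. Equality holds only for half-balls with their flat face in $\ptl K$.
\end{theorem}

\section{Diameter and limits of isoperimetric regions}\label{sec:limits}

\begin{lemma}\label{lem:diameter}
If $\gamma(M)\ge\gamma>0$, then any isoperimetric region $\Om$ of volume $1$ in $M$ lies in a ball whose radius depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $B_\rho$ be the ball of radius $\rho$ about a density point of $\Om$, and $m(\rho)=\vol(\Om\cap B_\rho)>0$. For almost every $\rho$ we have $\pp(\Om\cap B_\rho)+\pp(\Om-B_\rho)=\gamma(M)+2m'(\rho)$. Hence
\[
2m'\ge\gamma\,\big(m^\alpha+(1-m)^\alpha-1\big).
\]
Since $\big(s^\alpha+(1-s)^\alpha-1\big)^{-1}$ is integrable on $(0,1)$, the function $m$ reaches the value $1$ before a radius depending only on $n$ and $\gamma$.
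\end{proof}

For smooth cones we write $M_j\to M$ if $C_j=\Phi_j(C)$, where $\Phi_j$ are diffeomorphisms of $\sph^n$ converging in $C^1$ to the identity.

\begin{lemma}\label{lem:limits}
If $M_j\to M$, then $\gamma(M_j)\to\gamma(M)$. If moreover each $M_j$ has an isoperimetric region $\Om_j$ of volume $1$, and all of them lie in a fixed ball, then $M$ has an isoperimetric region.
\end{lemma}

\begin{proof}
Extend $\Phi_j$ homogeneously with degree one. The Lipschitz constants of $\Phi_j$ and $\Phi_j^{-1}$ tend to $1$, which gives the first assertion. The sets $\Phi_j^{-1}(\Om_j)\subset M$ are uniformly bounded, their volumes tend to $1$ and their perimeters to $\gamma(M)$. A subsequence converges in $L^1$, and the limit is a minimizer by lower semicontinuity.
\end{proof}

\section{Existence and nonexistence inside a smooth cone}\label{sec:existence}

Throughout this section $n\ge2$. We start with a local comparison with the half-space.

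\begin{proposition}\label{prop:strict}
If a smooth cone $M$ has a point $p\in\ptl M-\{0\}$ with $h(p)\ge0$ and $\II_p\ne0$, then $\gamma(M)<\gamma_n$.
\end{proposition}

\begin{proof}
Take orthonormal coordinates centered at $p$ in which $M$ is locally $\{x_{n+1}>f(x')\}$, with $f(0)=0$ and $\nabla f(0)=0$. The function
\[
f_\eps(x')=\eps^{-1}f(\eps x')=\eps\,q(x')+\eps^2k(x')+O(\eps^3)
\]
is smooth in $(\eps,x')$. Here $q(x')=\frac12\II_p(x',x')$, and $k$ is a cubic form. Define $u(\theta)=q(\theta')$ on $\sph^n$, and
\[
\Om_{\eps,t}=\{\rho\theta:\theta\in\sph^n,\ 0\le\rho<1+tu(\theta)\}\cap\{x_{n+1}>f_\eps(x')\}.
\]
Let $V(\eps,t)$ be its volume and $P(\eps,t)$ its perimeter in $\{x_{n+1}>f_\eps(x')\}$. By transversality these functions are smooth near $(0,0)$. Put $J=\log P-\alpha\log V$, so that $J(0,0)=\log\gamma_n$. For small $\eps>0$ the set $\eps\,\Om_{\eps,t}$ lies in $M$, and it is enough to find small $\eps>0$ and $t$ with $J(\eps,t)<J(0,0)$.

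Write $\theta=(\omega\cos s,\sin s)$ with $\omega\in\sph^{n-1}$. The point $(1+tu(\theta))\,\theta$ is above the graph of $f_\eps$ if and only if $s>\sigma(\eps,t,\omega)$, where $s=\sigma$ solves $\sin s=f_{\eps(1+tu)}(\omega\cos s)$. At $t=0$ we get
\[
\sigma=\eps\,q(\omega)+\eps^2k(\omega)+O(\eps^3),\qquad \ptl_t\sigma=\eps\,q(\omega)^2+O(\eps^2).
\]
Let $a=\hh^n(\sph^n)/2$ and $b=\int_{\sph^{n-1}}q$, which is a positive multiple of $h(p)$. The area element of $\sph^n$ is $\cos^{n-1}s\,ds\,d\omega$, and $k$ is odd. Therefore
\[
P(\eps,0)=a-b\eps+O(\eps^3),\qquad
V(\eps,0)=\int_0^1P(\eps\rho,0)\,\rho^n\,d\rho=\frac{a}{n+1}-\frac{b\eps}{n+2}+O(\eps^3).
\]
If $b>0$, then $\ptl_\eps J(0,0)=-2b/((n+2)a)<0$, and we are done.

Assume $b=0$. Then $J(\eps,0)=J(0,0)+O(\eps^3)$, and $P(\eps,0)=(n+1)V(\eps,0)+O(\eps^3)$. The area element of the radial graph is $1+ntu+O(t^2)$ times that of $\sph^n$. Taking into account the motion of the boundary, we obtain
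\[
\ptl_tV(\eps,0)=\int_{\{s>\sigma\}}u,\qquad
\ptl_tP(\eps,0)=n\int_{\{s>\sigma\}}u-\eps\int_{\sph^{n-1}}q^2+O(\eps^2).
\]
Hence $\ptl_tJ(\eps,0)=-\beta\eps+O(\eps^2)$, where $\beta=a^{-1}\int_{\sph^{n-1}}q^2>0$. By Taylor's formula in $t$,
\[
J(\eps,\eps^{3/2})=J(0,0)-\beta\,\eps^{5/2}+O(\eps^3),
\]
and the proof is complete.
\end{proof}

\begin{theorem}\label{th:existence}
Let $M$ be a smooth cone without isoperimetric regions. Then $\gamma(M)=\gamma_n$, the points of $\ptl M-\{0\}$ which are not flat form a dense set, and $h<0$ at each of them.

In particular, isoperimetric regions of every volume exist if $h\ge0$ at some point which is not flat, or on some nonempty open subset of $\ptl M-\{0\}$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:rr} gives $\gamma(M)=\gamma_n$. By Proposition~\ref{prop:strict}, $h<0$ wherever $\II\ne0$. If $\II$ vanished on an open set, a small half-ball resting on it would attain $\gamma(M)$.
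\end{proof}

\begin{remark}
This contains the criterion of \cite[Proposition~3.6]{rr}. Indeed, if $M$ has a local supporting hyperplane at $p$ and $h\le0$ near $p$, then $\ptl M$ is flat near $p$ by the strong maximum principle.
\end{remark}

\begin{example}\label{ex:minimal}
If $\ptl C$ is minimal, then $M$ has isoperimetric regions, whatever the area of $C$. For instance, $M=\{(x,y)\in\rr^2\times\rr^3:2|x|^2>|y|^2\}$ fills the fraction $(2/3)^{3/2}>1/2$ of the sphere and has no local supporting hyperplanes, so that neither criterion of \cite{rr} applies. For the cone over a solid Clifford torus in $\sph^3$, proposed in \cite[Problem~1]{rr}, Proposition~\ref{prop:strict} shows that the balls about the vertex are not isoperimetric, since their ratio is $\gamma_3$.
\end{example}

We now turn to nonexistence. Let $M_0$ be the cone over the complement of a closed spherical cap of radius less than $\pi/2$. Along $\ptl C_0$ the mean curvature is a constant $h_0$, which can be any negative number. By Theorems~\ref{th:rr} and \ref{th:cgr}, $\gamma(M_0)=\gamma_n$, and this value is not attained.

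\begin{proposition}\label{prop:open}
Let $M_j\to M_0$. Suppose that the second fundamental forms of $\ptl C_j$ are uniformly bounded, and that their traces converge uniformly to $h_0$. Then $M_j$ has no isoperimetric regions for large $j$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are isoperimetric regions $\Om_j\subset M_j$ of volume $1$. By Lemmas~\ref{lem:diameter} and \ref{lem:limits}, their perimeters tend to $\gamma_n$, their diameters are bounded, and they go to infinity. Their closures meet $\ptl M_j$, because $\gamma(M_j)<\gamma(\rr^{n+1})$. So $\Om_j\subset B_D(p_j)$, with $D$ fixed, $p_j\in\ptl M_j$ and $R_j=|p_j|\to\infty$.

Move $p_j$ to the origin by a rigid motion, so that the inner normal at $p_j$ is $e=e_{n+1}$. In the cylinder $\{|x'|<3D,\ |x_{n+1}|<3D\}$ the cone is given by $x_{n+1}>F_j(x')/R_j$, where
\[
F_j(0)=0,\qquad\nabla F_j(0)=0,\qquad|D^2F_j|\le c,\qquad\Delta F_j\to h_0\ \text{ uniformly}.
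\]
Passing to a subsequence, $F_j\to F$ in $C^1$. We have $\Delta F=h_0$, and so $F$ is smooth. The functions $G_j=F_j-\escpr{x',\nabla F_j}$ are uniformly Lipschitz and converge uniformly to $G=F-\escpr{x',\nabla F}$, which satisfies $\Delta G=-h_0$.

We may also assume that $\Om_j$ converges in $L^1$ to a set $\Om\subset\{x_{n+1}>0\}$ of volume $1$. By lower semicontinuity its perimeter in this half-space is at most $\gamma_n$. Thus $\Om$ is a half-ball, with center $(z,0)$ and radius $r$, and the perimeters converge. If $\Sg$ is the corresponding hemisphere, Reshetnyak's theorem \cite[Theorem~2.39]{afp} gives
\begin{equation}\label{eq:resh}
\int_{\Sg_j}\Psi(x,N_j)\to\int_\Sg\Psi(x,N)\qquad\text{for every continuous }\Psi.
\end{equation}

Since $\Om_j$ minimizes $\pp-\gamma(M_j)\vol^\alpha$ among all sets, the functional
\[
\delta_j(X)=\int_{\Sg_j}\dv_{\Sg_j}X-\alpha\,\gamma(M_j)\int_{\Om_j}\dv X
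\]
vanishes on the smooth fields in the cylinder which are tangent to $\ptl M_j$. One such field is $x-R_j^{-1}G_j\,e$. The position field $x$ is not tangent in the new coordinates, but $\delta_j(x)=\big(n-\alpha(n+1)\big)\gamma(M_j)=0$. We conclude that
\[
\delta_j(G_j\,e)=0.
\]

Next we replace $G_j$ by $G$. Let $\eta(x_{n+1})$ be a cut-off equal to $1$ for $x_{n+1}\le\eps$ and to $0$ for $x_{n+1}\ge2\eps$, with $|\eta'|\le2/\eps$. For large $j$ the field $(1-\eta)(G-G_j)\,e$ vanishes near $\ptl M_j$. Hence $\delta_j(Ge)=\delta_j\big(\eta\,(G-G_j)\,e\big)$. The differential of the last field is bounded by $c+2\eps^{-1}\sup|G-G_j|$, so that
\[
\limsup_{j\to\infty}|\delta_j(Ge)|\le c\,\hh^n(\Sg\cap\{x_{n+1}\le2\eps\})+c\vol(\Om\cap\{x_{n+1}\le2\eps\}).
\]
As $\eps$ is arbitrary, $\delta_j(Ge)\to0$. Using $\dv(Ge)=0$ and \eqref{eq:resh}, and projecting $\Sg$ onto the disk $B=\{|x'-z|<r\}$, we arrive at
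\[
0=-\int_\Sg\escpr{\nabla G,N}\escpr{e,N}=-\frac1r\int_B\escpr{\nabla G,x'-z}\,dx'=\frac{h_0}{2r}\int_B\big(r^2-|x'-z|^2\big)\,dx'.
\]
This contradicts $h_0<0$.
\end{proof}

\begin{theorem}\label{th:nonexistence}
Let $M$ be a smooth cone, and $p\in\ptl C$ a point with $h(p)<0$. Then there is a smooth cone without isoperimetric regions which coincides with $M$ in a neighborhood of $p$.
\end{theorem}

\begin{proof}
Choose $M_0$ with $h_0=h(p)$, placed so that $p\in\ptl C_0$ and the inner normals at $p$ agree. Take normal coordinates $(z,w)\in\rr^{n-1}\times\rr$ of $\sph^n$ at $p$ in which $C$ and $C_0$ are locally $\{w>\varphi(z)\}$ and $\{w>\varphi_0(z)\}$, where $\varphi$ and $\varphi_0$ vanish at $0$ together with their gradients. The difference $\psi=\varphi-\varphi_0$ satisfies $\Delta\psi(0)=0$.

Fix a smooth function $\chi:\rr\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_j(z)=\chi(-j^{-1}\log|z|)$. It equals $1$ near the origin, it vanishes for $|z|\ge\exp(-j)$, and $|z|\,|\nabla\chi_j|+|z|^2|D^2\chi_j|\le c/j$. It follows that $\chi_j\psi\to0$ in $C^1$, that $D^2(\chi_j\psi)$ is bounded, and that $\Delta(\chi_j\psi)\to0$ uniformly.

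Let $C_j$ be obtained from $C_0$ by replacing $\varphi_0$ with $\varphi_0+\chi_j\psi$. It agrees with $C$ near $p$. On the modified part of the boundary, which shrinks to $p$, the mean curvature is $\Delta(\varphi_0+\chi_j\psi)+o(1)=h_0+o(1)$. So Proposition~\ref{prop:open} applies.
\end{proof}

\begin{corollary}\label{cor:forms}
For a symmetric bilinear form $A$ on $\rr^{n-1}$, the following are equivalent:
\begin{enumerate}
\item[(i)] Every smooth cone such that $\ptl C$ has second fundamental form $A$ at some point contains isoperimetric regions.
\item[(ii)] $A\ne0$ and $\tr A\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
After Theorems~\ref{th:existence} and \ref{th:nonexistence}, only $A=0$ remains. Consider the closed convex cone over $\{|z|^4+w^2\le1\}\times\{1\}\subset\rr^{n-1}\times\rr\times\rr$. Its boundary has a flat point at $(0,1,1)$, but no flat open piece. Its exterior has no isoperimetric regions by Theorems~\ref{th:rr} and \ref{th:cgr}.
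\end{proof}

A cone with a flat piece may have $\gamma(M)=\gamma_n$ and still contain minimizers, namely half-balls. This is not the only way in which the converse of the theorem of Ritor\'e and Rosales can fail.

\begin{theorem}\label{th:converse}
For every $n\ge2$ there is a smooth cone of revolution, with $h<0$ everywhere, which has the isoperimetric profile of the half-space and contains isoperimetric regions.
\end{theorem}

\begin{proof}
For $0<t<\pi/2$ let $M_t=\{|x_{n+1}|<|x'|\cot t\}$. This is the complement of two opposite convex circular cones $K_t^\pm$, and it has $h<0$. Let $T$ be the set of those $t$ for which $M_t$ has isoperimetric regions. By Theorem~\ref{th:rr}, $T$ contains the values close to $\pi/2$.

The unit field $x'/|x'|$ has nonnegative divergence, and its product with the outer normal of $M_t$ is $-\cos t$. By the divergence theorem, $\cos t\;\hh^n(\ptl^*\Om\cap\ptl M_t)\le\pp(\Om)$ for $\Om\subset M_t$. Hence $\gamma(M_t)\ge\gamma(\rr^{n+1})/(1+\sec t)$.

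Suppose that $t_j\in T$ converges to $t\in[0,\pi/2)$, and let $\Om_j\subset M_{t_j}$ be isoperimetric regions of volume $1$. Their diameters are bounded by Lemma~\ref{lem:diameter}. The closure of $\Om_j$ meets both cones $K_{t_j}^\pm$, since otherwise Theorem~\ref{th:cgr} would give $\pp(\Om_j)>\gamma_n$. Therefore the sets $\Om_j$ stay in a fixed ball. If $t>0$, then $t\in T$ by Lemma~\ref{lem:limits}. If $t=0$, a subsequence converges to a set of volume $1$ with perimeter at most $\gamma_n$ in the complement of the axis. The axis is $\hh^n$-null, so this contradicts $\gamma_n<\gamma(\rr^{n+1})$.

Consequently $T$ has a minimum $t_0>0$. For $t<t_0$ we have $\gamma(M_t)=\gamma_n$ by Theorem~\ref{th:rr}, and Lemma~\ref{lem:limits} gives $\gamma(M_{t_0})=\gamma_n$.
\end{proof}

\begin{problem}
Our results settle what can be read from the second fundamental form at a point, but they give no global characterization of existence. Among cones with $h<0$ both behaviors occur. It would be interesting to determine the value $t_0$ above and the minimizers in $M_{t_0}$.
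\end{problem}

\section{Characterization of stationary regions in convex cones}\label{sec:stationary}

In this section $n\ge1$, and $M$ is an arbitrary convex cone. Such a cone may have very few tangent fields. For example, if $n=2$ and the edges of $M$ are dense in $\ptl M$, then any smooth field whose flow preserves $M$ is radial along $\ptl M$. For this reason we use one-sided variations.

We call a field $X\in C_0^\infty(\rr^{n+1},\rr^{n+1})$ \emph{outward} if $\escpr{X(p),\nu}\ge0$ whenever $p\in\ptl M$ and $\nu$ is the outer normal of a supporting hyperplane at $p$. A set of finite perimeter $\Om\subset M$ is \emph{stationary} if there is $H\in\rr$ such that
\begin{equation}\label{eq:stationary}
\delta(X):=\int_\Sg\big(\dv_\Sg X+nH\escpr{X,N}\big)\ge0\qquad\text{for every outward }X.
\end{equation}
Note that $\delta(X)=0$ if both $X$ and $-X$ are outward.

In a smooth cone, stationarity in the sense of \cite{rr} means that the first derivative of perimeter vanishes for all volume-preserving variations. By the Lagrange multiplier rule (see the proof of \cite[Lemma~4.2]{rr}), there is then $H$ such that $\delta(X)=0$ for all $X$ tangent to $\ptl M-\{0\}$. In any cone, we say that $\Om$ is a \emph{local minimizer} if it minimizes $\pp$ among the sets of the same volume in an $L^1$-neighborhood of $\Om$. Our definition includes both notions. The computation in part (ii) below is standard away from the vertex, compare \cite{gj} and \cite{edelen}.

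\begin{proposition}\label{prop:notions}
A set $\Om$ is stationary in each of the following cases:
\begin{enumerate}
\item[(i)] $\Om$ is a local minimizer.
\item[(ii)] $M$ is smooth, $n\ge2$, and $\delta(X)=0$ for all $X$ tangent to $\ptl M-\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a field $Z$ with compact support in $M$ and $\int_\Sg\escpr{Z,N}=-1$, and let $\psi_s$ be its flow. Let $X$ be outward, with flow $\varphi_t$. The flow of $-X$ maps $\overline M$ into itself for positive times, so that $M\subset\varphi_t(M)$ for $t\ge0$. Hence the reduced boundary in $M$ of $\Om_{s,t}=\varphi_t\psi_s(\Om)\cap M$ is $\Sg_{s,t}=\varphi_t\psi_s(\Sg)\cap M$, and
\[
\pp(\Om_{s,t})\le\hh^n(\varphi_t\psi_s(\Sg))=\pp(\Om)+s\int_\Sg\dv_\Sg Z+t\int_\Sg\dv_\Sg X+o(|s|+t).
\]
For $\zeta\in C_0^\infty(M)$, the $t$-derivative of $\int_{\Om_{s,t}}\zeta$ is $-\int_{\Sg_{s,t}}\zeta\escpr{X,N_{s,t}}$. Integrate in $t$ and let $\zeta$ increase to $1$. Every point of $\Sg$ remains in $M$ for small $(s,t)$, so dominated convergence gives
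\[
\vol(\Om_{s,t})=\vol(\Om)+s-t\int_\Sg\escpr{X,N}+o(|s|+t).
\]
By continuity the volume is preserved for some $s=t\int_\Sg\escpr{X,N}+o(t)$. Minimality now yields \eqref{eq:stationary}, with $nH=\int_\Sg\dv_\Sg Z$.

(ii) Let $X$ be outward, and assume first that it vanishes near $0$. Let $b$ be the signed distance to $\ptl M$, positive in $M$, and put $\phi=-\escpr{X,\nabla b}$ near $\ptl M$. Then $\phi\ge0$ on $\ptl M$, and so $\phi\ge-cb$ in $M$. Take a nonincreasing function $\eta$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The field $X_\eps=-\eta(b/\eps)\,\phi\,\nabla b$ differs from $X$ by a tangent field. Therefore
\[
\delta(X)=\delta(X_\eps)\ge-\frac1\eps\int_\Sg\eta'(b/\eps)\,\phi\,|\nabla_\Sg b|^2-c\,\hh^n(\Sg\cap\{b<\eps\})\ge-c\,\hh^n(\Sg\cap\{b<\eps\}).
\]
The last term tends to $0$ with $\eps$, because $\Sg\subset M$.

Radial fields are tangent, so the monotonicity formula \cite[\S17]{simon} holds at the vertex and gives $\hh^n(\Sg\cap B_\rho(0))\le c\rho^n$ for small $\rho$. Cutting off a general outward field in $B_\rho(0)$ thus changes $\delta(X)$ by $O(\rho^{n-1})$. This finishes the proof.
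\end{proof}

We now collect the basic properties of a stationary set. Let $\mu$ be the restriction of $\hh^n$ to $\Sg$, and let $\Lambda\subset\overline M$ be its support.

\begin{lemma}\label{lem:structure}
If $\Om$ is stationary, then
\begin{enumerate}
\item[(i)] $\pp(\Om)=(n+1)H\vol(\Om)$. In particular $H>0$.
\item[(ii)] $\Lambda$ is compact and $\hh^n(\Lambda-\Sg)=0$.
\item[(iii)] $\Sg$ is open in $\Lambda$ and is a smooth embedded hypersurface, whose principal curvatures for $N$ add up to $nH$. Moreover, $\Om$ is a union of components of $M-\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Supporting hyperplanes of $M$ pass through $0$. So, for a cut-off $\chi$, the field $X=\chi(|x|/R)\,x$ and its opposite are outward. Thus $\delta(X)=0$ and, by the divergence theorem, $\int_\Sg\escpr{X,N}=-\int_\Om\dv X$. Let $R\to\infty$. Note that $\pp(\Om)>0$, since $M$ is connected and has infinite volume.

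(ii) Choose $y_0$ with $\overline B_1(y_0)\subset M$. Let $\phi\ge0$ be a test function on $\rr^{n+1}$, and $X$ any smooth field with $|X|\le\phi$. Then $\phi y_0\mp X$ takes values in $\overline M$, so that $\pm X-\phi y_0$ is outward. Hence $\pm\delta(X)\ge\delta(\phi y_0)$, and
\[
\Big|\int_\Sg\dv_\Sg X\Big|\le c\int(|\nabla\phi|+\phi)\,d\mu.
\]
This says that the multiplicity one varifold $W$ of $\Sg$ has locally bounded first variation in the whole of $\rr^{n+1}$, with $\int\phi\,d\|\delta W\|\le c\int(|\nabla\phi|+\phi)\,d\mu$. Allard's isoperimetric inequality \cite[7.1]{allard} gives
\[
\mu(\{\phi\ge1\})\le c\,\Big(\int\phi\,d\mu\Big)^{1/n}\Big(\int\phi\,d\|\delta W\|+\int|\nabla\phi|\,d\mu\Big).
\]
Fix $x\in\Lambda$ and put $m(\rho)=\mu(B_\rho(x))>0$. Approximating the characteristic function of the ball, we get $m\le c\,m^{1/n}(m'+m)$ for almost every $\rho$. So $(m^{1/n})'\ge1/(2nc)$ as long as $c\,m^{1/n}\le1/2$. It follows that $m(\rho)\ge c_0\rho^n$ for $\rho\le1$, with $c_0>0$ independent of $x$. As $\mu$ is finite, $\Lambda$ is bounded. The density of $\mu$ vanishes at $\hh^n$-almost every point outside $\Sg$, and so $\hh^n(\Lambda-\Sg)=0$.

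(iii) Inside $M$ the varifold has generalized mean curvature vector $nHN$, and its density is $1$ at each point of $\Sg$. The first assertion follows from Allard's regularity theorem \cite[Section~8]{allard} and elliptic regularity. Finally, the characteristic function of $\Om$ has zero derivative in $M-\Lambda$.
\end{proof}

From now on we take $\Om$ to be the open set given by (iii), and we denote by $d$ the distance to $\Lambda$. The next lemma is the key step. It shows that neither the singular points nor the points of $\Lambda$ on $\ptl M$ are seen from a set of positive volume. The barrier is of the kind used in the maximum principle for varifolds \cite{white}, and convexity is what makes it admissible.

\begin{lemma}\label{lem:lusin}
If $\Om$ is stationary, then almost every $y\in M-\Lambda$ has a unique nearest point in $\Lambda$, and this point belongs to $\Sg$.
\end{lemma}

\begin{proof}
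By scaling we may assume $H=1$. The function
\[
w(y)=\tfrac12\big(|y|^2-d(y)^2\big)=\max_{x\in\Lambda}\big(\escpr{x,y}-\tfrac12|x|^2\big)
\]
is convex. Where it is differentiable, the nearest point is unique and equals $\pi(y)=\nabla w(y)$. By Alexandrov's theorem \cite[Theorem~13.51]{rw}, at almost every $y$ the function $w$ has a second order expansion, and $\pi$ is differentiable relative to its domain, with $D\pi=D^2w$. Fix such a point $y\in M-\Lambda$, and put $x=\pi(y)$ and $v=y-x$. We claim that
\begin{equation}\label{eq:claim}
D^2w(y)\,e\ne0\quad\text{for every unit vector }e\perp v.
\end{equation}

Suppose that $D^2w(y)\,e=0$. Then $w(y+se)=w(y)+s\escpr{x,e}+o(s^2)$. If $x+\xi\in\Lambda$, we use this point in the maximum defining $w(y+se)$ and obtain
\[
\escpr{\xi,v}-\tfrac12|\xi|^2+s\escpr{\xi,e}\le o(s^2).
\]
Fix $L>2n+2n|v|$, take $s=L\escpr{\xi,e}$, and define
\[
f(x+\xi)=\escpr{\xi,v}-|\xi|^2+L\escpr{\xi,e}^2.
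\]
Observe that $x+\nabla f(x)=y\in M$. So there is $\rho>0$ such that, for $z\in B_\rho(x)$,
\[
z+\nabla f(z)\in M,\qquad|\nabla f(z)-v|\le\tfrac14|v|,\qquad f(z)\le-\tfrac14|z-x|^2\ \text{ if }z\in\Lambda.
\]
Choose $0<a<\rho^2/16$ with $|v|^2\ge16La^2$. Let $\eta(s)=\exp(-1/(s+a))$ for $s>-a$, and $\eta(s)=0$ otherwise. Then $\eta'\ge a^{-2}\eta$ on $(-\infty,0]$. Take a cut-off $\zeta\ge0$ supported in $B_\rho(x)$ and equal to $1$ on $B_{\rho/2}(x)$. The field $X=-\zeta\,\eta(f)\,\nabla f$ is outward, because $z+\nabla f(z)\in M$ and $M$ is convex. It vanishes near $\Lambda-B_{\rho/2}(x)$. Denoting by $\top$ the projection onto the tangent hyperplane of $\Sg$, we get from \eqref{eq:stationary}
\[
0\le\delta(X)\le-\int_{\Sg\cap B_{\rho/2}(x)}\eta(f)\,\Big\{a^{-2}|(\nabla f)^\top|^2+2L\,|e^\top|^2-2n-n|\nabla f|\Big\}.
\]
Since $e$ and $v/|v|$ are orthonormal, $|e^\top|^2+|v^\top|^2/|v|^2\ge1$. Hence either $|e^\top|^2\ge1/2$ or $|(\nabla f)^\top|\ge|v|/4$. In both cases the expression in braces is at least $L-2n-2n|v|>0$. But $\eta(f)>0$ near the point $x$, which lies in the support of $\mu$. This contradiction proves \eqref{eq:claim}.

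As $\nabla d(y)=v/|v|$, the claim says that the map $\Phi=(\pi,d)$, with values in $\rr^{n+2}$, has injective differential at $y$. Let $E$ be the set of these points $y$ for which $\pi(y)\notin\Sg$. It is a countable union of measurable sets on which $\Phi$ is Lipschitz \cite[3.1.8]{federer}. Its image lies in $(\Lambda-\Sg)\times\rr$, which is $\hh^{n+1}$-null by Lemma~\ref{lem:structure}. The Jacobian of $\Phi$ is positive on $E$, so the area formula gives $\vol(E)=0$.
\end{proof}

For $z\in\overline M$ let $M_z=\{z+t(y-z):y\in M,\ t>0\}$ be the open tangent cone at $z$. We say that $B_r(z)\cap M$ is a \emph{spherical sector} of radius $r$ if it coincides with $B_r(z)\cap M_z$. Examples are the balls contained in $M$, the half-balls resting on a flat piece of $\ptl M$, and the sets $B_r(0)\cap M$. These are the only ones if $M$ is smooth.

For a spherical sector we have
\begin{equation}\label{eq:contact}
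\hh^n\big(\ptl B_r(z)\cap(M_z-M)\big)=0.
\end{equation}
Indeed, at a point $x$ of this set any supporting hyperplane of $M$ is tangent to the sphere. It also passes through $0$, so that $\escpr{z,x-z}=-r^2$, and $x$ lies in a fixed hyperplane.

\begin{theorem}\label{th:stationary}
Let $M\subset\rr^{n+1}$ be any convex cone. A set of finite perimeter $\Om\subset M$ is stationary if and only if it is a finite union of pairwise disjoint spherical sectors of the same radius. This radius is $1/H$.
\end{theorem}

\begin{proof}
Consider first one sector $B_r(z)\cap M$, and put $H=1/r$. By \eqref{eq:contact} we may compute $\delta(X)$ on the convex spherical domain $S=\ptl B_r(z)\cap M_z$. We find $\delta(X)=\int_{\ptl S}\escpr{X,\nu}\,d\hh^{n-1}$, where the conormal $\nu$ is the outer normal of $M_z$. Since $\ptl S\subset\overline M$ and $M\subset M_z$, the vector $\nu$ is the outer normal of a supporting hyperplane of $M$ at the same point. So \eqref{eq:stationary} holds. The functionals $\delta$ add up for disjoint sectors, because distinct spheres meet in an $\hh^n$-null set.

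Conversely, let $\Om$ be stationary, with $H=1$ after a dilation. Let $\kappa_i$ be the principal curvatures of $\Sg$. For $x\in\Sg$, the numbers $t>0$ such that $x+tN(x)\in M$ and $d(x+tN(x))=t$ form an interval, with endpoints $0$ and $\tau(x)$. For these $t$ we have $t\kappa_i(x)\le1$ for all $i$, and so $\tau\le1$. By Lemma~\ref{lem:lusin}, almost every $y\in\Om$ has its nearest point $x$ in $\Sg$. The segment from $y$ to $x$ stays in $\Om$ until it reaches $x$, so that $y=x+d(y)N(x)$. The area formula, the arithmetic-geometric mean inequality and Lemma~\ref{lem:structure} give
\[
\vol(\Om)\le\int_\Sg\int_0^{\tau}\prod_{i=1}^n(1-t\kappa_i)\,dt\le\int_\Sg\int_0^\tau(1-t)^n\,dt\le\frac{\pp(\Om)}{n+1}=\vol(\Om).
\]
Therefore $\tau=1$ and $\kappa_1=\dots=\kappa_n=1$ almost everywhere on $\Sg$. By continuity, the center $z=x+N(x)$ is locally constant on $\Sg$, and satisfies $z\in\overline M$ and $d(z)=1$ for every $x\in\Sg$. The set
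\[
U=\{x+tN(x):x\in\Sg,\ 0<t<1\}\subset\Om
\]
is open and has full measure in $\Om$, and $d(x+tN(x))=t$ on it.

We must still show that the pieces of spheres forming $\Sg$ fit together. Take two points $y_i=x_i+t_iN(x_i)$ of $U$, $i=1,2$, with centers $z_i$. From $|x_1-z_1|=1\le|x_1-z_2|$ we get $\escpr{x_1-z_1,z_1-z_2}\ge-\frac12|z_1-z_2|^2$, and similarly with the indices exchanged. As $y_i=z_i+(1-t_i)(x_i-z_i)$, it follows that
\[
\escpr{y_1-y_2,z_1-z_2}\ge\tfrac12\big(d(y_1)+d(y_2)\big)\,|z_1-z_2|^2.
\]
So the center is a well defined function on $U$, and it extends to a locally Lipschitz map on $\Om$. This map is locally constant on $U$, so its differential vanishes almost everywhere. Hence it takes a constant value $z$ on each component $\Om'$ of $\Om$.

The set $U\cap\Om'$ is dense in the open set $\Om'$ and lies in $B_1(z)$, so that $\Om'\subset B_1(z)\cap M$. The latter set is connected and does not meet $\Lambda$. Thus $\Om'=B_1(z)\cap M$. Moreover, a dense set of points of $\Om'$ lie on radii ending in $M$. Hence $\ptl B_1(z)\cap M$ is dense in $\ptl B_1(z)\cap M_z$ and, by convexity, $B_1(z)\cap M_z\subset M$. This proves that $\Om'$ is a spherical sector.

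Finally, $z+M\subset M$ implies $\vol(\Om')\ge\vol(B_1(0)\cap M)$, so there are finitely many components.
\end{proof}

By Proposition~\ref{prop:notions} we obtain, in the setting of \cite{rr},

\begin{corollary}\label{cor:smooth}
Let $M$ be a smooth convex cone, $n\ge2$, and let $\Om$ be a set of finite perimeter which is a critical point of $\pp$ for volume-preserving variations. Then $\Om$ is a finite disjoint union of sets of the same radius, each of which is a ball, a half-ball resting on a flat piece of $\ptl M$, or the intersection of $M$ with a ball about the vertex.
\end{corollary}

\begin{remark}
Under the hypotheses of \cite[Theorem~4.9]{rr}, the locally constant test function used there shows that there is only one piece, and we recover that result. Convexity cannot be omitted from Corollary~\ref{cor:smooth}, by \cite{ipw} or Example~\ref{ex:minimal}.
\end{remark}

For local minimizers we get a single piece in every convex cone.

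\begin{corollary}
A local minimizer in an arbitrary convex cone is a spherical sector.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:notions} and Theorem~\ref{th:stationary} we may assume that $\Om$ is the disjoint union of $S_1(1),\dots,S_k(1)$, where $S_i(\rho)=B_\rho(z_i)\cap M$. Let $\mathcal F=\pp-n\vol$. We have
\[
\mathcal F(S_i(\rho))=a_i(\rho)\,\rho^n-n\int_0^\rho a_i(s)\,s^n\,ds,\qquad a_i(\rho)=\hh^n(\{\theta\in\sph^n:z_i+\rho\theta\in M\}).
\]
The function $a_i$ is positive and nonincreasing, and it is constant on $(0,1]$ by \eqref{eq:contact}. Hence
\[
\mathcal F(S_i(\rho))-\mathcal F(S_i(1))\le a_i(\rho)\Big(\rho^n-1-n\int_1^\rho s^n\,ds\Big)<0\qquad\text{for }\rho\ne1.
\]
Suppose $k\ge2$. Put $A=S_1(1+t)$ and $B=S_2(1-s)\cup S_3(1)\cup\dots\cup S_k(1)$. For small $t>0$ there is, by continuity, a small $s\ge0$ with $\vol(A\cup B)=\vol(\Om)$. The set $A\cap B$ has small volume and $\gamma(M)>0$ by \cite{lp}, so that $\mathcal F(A\cap B)\ge0$. By the submodularity of perimeter,
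\[
\mathcal F(A\cup B)\le\mathcal F(A)+\mathcal F(B)-\mathcal F(A\cap B)<\mathcal F(\Om),
\]
which contradicts local minimality.
\end{proof}

\end{document}
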